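# Phase-locked Sisyphus cooling of alkaline earth atoms in optical tweezers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that narrow-line Sisyphus cooling with a weakly trapped excited state, which normally repels atoms from an energy cap, can be turned into a global attractor. Each of a train of identical laser pulses is followed by a modulation of the tweezer intensity that resonates only with the excited-state motion. For a generic harmonic trap in the weak-pulse, narrow-line limit, we prove that one beam then brings every initial state to the three-dimensional ground state, without magic trapping or a frequency sweep. The fraction of a hot atom's energy removed per photon can be made arbitrarily close to one. In a static tweezer with the polarizabilities of strontium at 515.2 nm, we prove that this fraction is at most 15% for any weak spectrum or chirp. We also bound the heating loss during imaging and obtain a cooling power 2.3 times the static optimum. All results are analytical.

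---

Cooper *et al.* imaged single strontium atoms in optical tweezers while cooling them on the intercombination line [1], as did Norcia *et al.* [2]. The cooling depends on the ratio $a=\alpha_e/\alpha_g$ of excited- and ground-state polarizabilities. Reference [1] used a magic trap, $a=1$, for sideband cooling. For $a\approx0.7$ it identified a repulsive Sisyphus mechanism, which cools atoms below an energy cap and expels those above it.

Later work has avoided this instability in two ways. One is to choose $a>1$, where the mechanism is attractive [3,4]. This enabled an imaging fidelity of 0.99991 with a survival probability of 0.99932 [5], and has recently been proposed for ions [6]. The other is to sweep the laser frequency, as suggested in Ref. [4] and developed in Refs. [7,8]. Chirping has produced a radial ground-state fraction of 82(3)%, with the three-dimensional ground state left open [8]. Fixed-frequency cooling with mismatched traps is analyzed in Ref. [9]. These schemes all use a static trap, so the polarizabilities limit the energy removed per photon. Even for $a>1$, the removed fraction is only $(1-1/a)/2<1/2$ [4].

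Here we remove both the instability and this limit. A short pulse resonant near the trap bottom excites a hot atom only if it is crossing the center. Its oscillation phase is then known without a measurement, and a parametric drive can damp the motion before the atom decays. Unexcited atoms oscillate at different frequencies and do not respond.

Several ingredients have precedents. Parametric damping of a single atom has been achieved with measurement and feedback [10], and state-selective squeezing by a tweezer has been shown for an ion [11]. Spin-dependent displacements can remove a fixed fraction of an ion's energy per reset [12]. Spectral edges have been used to create dark states [13], and single-photon cooling also trades time for photons [14]. Our contribution is the cooling cycle and the proof of its performance.

## I. Narrow-line scattering in a tweezer

We set $\hbar=1$ and consider a two-level atom with motional Hamiltonians

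$$H_g=K+V,\qquad H_e=K+aV,\qquad K=\frac{\mathbf p^2}{2M},\qquad V=\frac M2\sum_{j=1}^3\omega_j^2x_j^2. \tag{1}$$

We assume $0<a<1$ and write $s=\sqrt a$ and $\bar\omega=\max_j\omega_j$. The trap is generic: the $\omega_j$ are rationally independent, and the six frequencies $\omega_j,s\omega_j$ are distinct. The eigenstates of $H_g$ and $H_e$ are $|n\rangle$ and $|m\rangle$, with energies $E_n$ and $\varepsilon_m$. We often abbreviate $E_n$ to $E$. No Lamb-Dicke expansion is made.

A cycle begins with a weak running-wave pulse. Let $f(y)$, with $|f|\le1$, be its spectral amplitude at red detuning $y$ from the resonance at the trap center. The pulse excites $|n\rangle$ with probability $P\gamma_n$, where $P\ll1$ sets the intensity, and creates the wave packet

$$|\phi_n\rangle=f(E_n-H_e)\,e^{i\mathbf k\cdot\mathbf x}|n\rangle,\qquad \gamma_n=\langle\phi_n|\phi_n\rangle. \tag{2}$$

After the pulse, the tweezer intensity is modulated for a duration $T$:

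$$\frac{I(t)}{I_0}=1+\sum_j\frac{4\kappa}{s\omega_j}\sin(2s\omega_jt), \tag{3}$$

with $t$ measured from the pulse center. We then wait for the atom to decay, at rate $\Gamma$. A random delay before the next cycle erases motional coherences.

We work to first order in $P$ and in the narrow-line limit, $\Gamma/\omega_j\to0$ at fixed $\kappa/\Gamma$ and $\Gamma T$. The modulation then leaves ground-state atoms unchanged. On excited atoms it acts as a squeeze $S(r)$, with $\mathbf x\to e^r\mathbf x$ and $\mathbf p\to e^{-r}\mathbf p$. Here $r=\kappa\min(t_d,T)$, and $t_d$ is the exponentially distributed decay time. Given an excitation, the transition probabilities are (App. A)

$$Q(n\to n')=\frac1{\gamma_n}\,\mathbb E\sum_m|\langle n'|e^{-i\mathbf k'\cdot\mathbf x}|m\rangle|^2\,|\langle m|S(r)|\phi_n\rangle|^2, \tag{4}$$

averaged over $t_d$ and the dipole pattern of the emitted wavevector $\mathbf k'$. All theorems below concern this model.

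By the virial theorem, $\langle m|H_g|m\rangle=\Lambda\varepsilon_m$ with $\Lambda=(1+a)/2a$. The mean energy after scattering is therefore exactly

$$\overline{E'}=\Lambda\big[w_1\langle K\rangle+a\,w_{-1}\langle V\rangle\big]+E_{\rm rec}. \tag{5}$$

Brackets refer to the normalized $\phi_n$, $E_{\rm rec}$ is the recoil energy, and $w_q=\mathbb E\,e^{-2qr}$. For $q>0$,

$$w_q=\frac{\Gamma+2q\kappa\,e^{-(\Gamma+2q\kappa)T}}{\Gamma+2q\kappa}. \tag{6}$$

## II. Cooling in a static tweezer

We first establish the limit that applies without modulation. For $\kappa=0$, Eq. (5) becomes $\overline{E'}=\Lambda(E-\langle y\rangle)+E_{\rm rec}$, where $y=E-H_e$.

**Theorem 1.** *Let $\kappa=0$, and let $f$ be any spectrum, possibly depending on $n$, such that $\gamma_n\ge E^{-b}$ for some fixed $b$. Then*

$$\liminf_{E\to\infty}\overline{E'}/E\ \ge\ (1+a)/2. \tag{7}$$

*If $f$ is confined to a fixed bounded band, then $\overline{E'}/E\to\Lambda>1$.*

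The second statement is the runaway heating seen in Ref. [1]. The first covers every weak chirp, even one that tracks the state of the atom. Its right-hand side corresponds to excitation at a classical turning point. The condition on $\gamma_n$ excludes only transitions too weak to drive in polynomial time.

## III. Phase-locked Sisyphus cooling

We now switch on the modulation and use the same pulse in every cycle:

$$f(y)=F\Big(\frac{y-y_0}{B}\Big),\qquad F(u)=\begin{cases}u\,(1+u)^{-5/2},&u>0,\\0,&u\le0.\end{cases} \tag{8}$$

The edge $y_0=(1-s)E_0$ lies at the transition between the two motional ground states. The bandwidth $B\ge2\bar\omega$ is independent of the atom's energy, and the beam direction is arbitrary.

**Theorem 2.** *Let $\lambda=\Lambda w_1$. As $E\to\infty$, we have $E^3\gamma_n\to\infty$ and*

$$\lambda\le\liminf\frac{\overline{E'}}{E}\le\limsup\frac{\overline{E'}}{E}\le\lambda+C\Big(\frac{\bar\omega}{B}\Big)^2. \tag{9}$$

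*For every integer $q\ge1$,*

$$\limsup\frac{\overline{E'^{\,q}}}{E^q}\le\frac{w_q}{a^q}+C_q\frac{\bar\omega}{B}. \tag{10}$$

*The constants do not depend on $B$.*

For sufficiently large $T$ and $B$, the repeller becomes an attractor once $\kappa>\Gamma(1-a)/4a$. Since $w_1\to0$ for large $\kappa/\Gamma$, any contraction factor is attainable for every $0<a<1$.

The table gives the fraction of a hot atom's energy that remains after one photon, for $a=0.7$. The phase-locked entries are $\lambda$ at $T=1/\Gamma$.

| Scheme | Remaining fraction |
|---|---|
| Static trap, fixed band | 1.21 |
| Static trap, any weak spectrum or chirp | at least 0.85 |
| Phase-locked, $\kappa=\Gamma/2$ | 0.69 |
| Phase-locked, $\kappa=\Gamma$ | 0.45 |
| Phase-locked, $\kappa/\Gamma\to\infty$ | 0 |

At $\kappa=\Gamma$, the cycle already removes more energy per photon than attractive Sisyphus cooling does at any polarizability ratio.

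## IV. Ground-state cooling

The spectral edge makes the ground state dark, while every other level remains bright. Together with Theorem 2, this gives our main result.

**Theorem 3.** *Let $\lambda<\lambda'<1$ and let $B$ be sufficiently large. From every level $n$, the atom reaches the three-dimensional ground state with probability one and stays there. The mean number of scattered photons is at most*

$$\frac{\ln(E_n/E_0)}{\ln(1/\lambda')}+D, \tag{11}$$

*with $D$ independent of $n$. If also $w_3<a^3$, the mean number of cycles is $O(E_n^3/P)$.*

Both finite-$\kappa$ examples in the table satisfy $w_3<a^3$. An atom left above a descending cap is heated by the remainder of a chirp. Here the sequence never changes, and it recaptures an atom from any energy at any time. The cost is that very hot atoms are excited rarely, so the saving in photons need not be a saving in time.

## V. Cooling during imaging

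To describe imaging, let the atom scatter a photon on the broad transition with probability $R$ per cycle. We treat this as an instantaneous recoil kick. The atom counts as lost when its energy exceeds the trap depth $U\ge2E_0$.

**Theorem 4.** *Let $w_q<a^q$ for an integer $q\ge3$, and let $B$ be sufficiently large. There are constants $c,D$, independent of $U$, $R$ and $P$, such that the following holds for $R\le cP/U^2$. An atom starting in the ground state is lost within $N$ cycles with probability at most $DRN/U^q$. On average, it spends at most $DRN/P$ of these cycles trapped outside the ground state.*

For sufficiently slow imaging, the heating loss per imaging photon thus falls as any chosen power of the depth. This does not affect the separate $^1D_2$ leak identified in Ref. [1].

For fast imaging, the relevant quantity is the cooling power. Consider a thermal state at temperature $\Theta$, with $k_B=1$, and write the mean energy removed per pulse as $P\Theta\,\Pi$. It is now better to excite near the turning points and reverse the sign of the modulation.

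**Theorem 5.** *As $\Theta\to\infty$, the supremum of $\Pi$ over all spectra $|f|\le1$ in a static trap is $\Pi_{\rm static}$. Phase-locked cooling with $|\kappa|/\Gamma\to\infty$ comes arbitrarily close to $\Pi_{\rm locked}$. These values are*

$$\Pi_{\rm static}=\tfrac12(1-a)\,G(1/a),\qquad \Pi_{\rm locked}=\tfrac12\,G(a+1/a), \tag{12}$$

*where*

$$G(z)=\frac{1+z}{\pi}\Big[\sin^3\beta-\tfrac32\cos\beta\,(\beta-\sin\beta\cos\beta)\Big],\qquad \beta=\arccos\frac{z-1}{z+1}.$$

For $a=0.7$ the two values are 0.073 and 0.171, a gain of 2.3 at equal peak spectral density $P$. As $a\to1$, the static value vanishes while the phase-locked value tends to 0.181.

## VI. Outlook

A weakly trapped excited state is compatible with globally stable, unswept cooling to the three-dimensional ground state. The energy removed per photon is then set by the tweezer modulation. The only controls required are a shaped cooling pulse and the tweezer power.

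For scale, Ref. [1] has $\Gamma=2\pi\times7.4$ kHz and a radial trap frequency of 211 kHz. The radial tone in Eq. (3) then lies at 353 kHz. Its depth is 1.8% at the attractor threshold and 17% for $\kappa=\Gamma$.

We do not claim a new experimental record, and our theorems do not certify the performance of that apparatus. Its axial frequency mismatch, about 5 kHz, is below the linewidth, so the narrow-line limit needs tighter axial confinement or a narrower transition. Its differential trap depth is only about 40 radial quanta, whereas our contraction factors are asymptotic and our constants are not optimized. Anharmonicity and the residual brightness of the ground state at finite $\Gamma$ also lie outside the model.

---

# APPENDIX

Constants $C,c>0$ may change from line to line. We use two facts that follow by expanding in ladder operators.

- **(P1)** A polynomial of degree $d$ in $\mathbf x,\mathbf p$ has norm $O(E^{d/2})$ on the span of the oscillator states of energy at most $E$.
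- **(P2)** Its expectation in a number state of energy $E$ equals the classical phase average of its leading part, at the same mode energies, up to $O(E^{(d-1)/2})$.

## A. Transition probabilities

For the coupling $\frac12\Omega(t)e^{i\mathbf k\cdot\mathbf x}|e\rangle\langle g|+\text{h.c.}$, first-order perturbation theory gives Eq. (2), with

$$\sqrt P f(y)=-\frac i2\int\Omega(t)e^{-iyt}\,dt.$$

Population transfer within the unexcited branch is $O(P^2)$. The modulation starts after a delay that is long compared with the pulse and short compared with $1/\Gamma$. The narrow-line limit permits both conditions.

Write the excited-state motion as $x_j=A_j\cos s\omega_jt+A_j'\sin s\omega_jt$, and let $h=I/I_0-1$. Variation of constants gives

$$\dot A_j=s\omega_jh\,x_j\sin s\omega_jt,\qquad \dot A'_j=-s\omega_jh\,x_j\cos s\omega_jt.$$

Only tone $j$ survives time averaging, leaving $\dot A_j=\kappa A_j$ and $\dot A_j'=-\kappa A_j'$. No tone is resonant for a ground-state mode. By the averaging theorem [15], the errors vanish uniformly as $\kappa/\omega_j\to0$ at fixed $\kappa T$. The equations are linear, so they also hold for the Heisenberg operators.

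The average over the emission time removes cross terms between distinct $\varepsilon_m$, by the Riemann-Lebesgue lemma. This gives Eq. (4).

## B. Franck-Condon weights

Let $c_m=\langle m|e^{i\mathbf k\cdot\mathbf x}|n\rangle$. Let $\mu_n$ be the distribution of $y=E-\varepsilon_m$ with weights $|c_m|^2$, so that $\gamma_n=\int|f|^2d\mu_n$.

**Lemma 1.** *If $E\to\infty$ with $\omega_jn_j/E\to e_j$, then $y/E$ converges in moments and in distribution to $Y=(1-a)\sum_je_j\cos^2\vartheta_j$, with independent uniform angles $\vartheta_j$.*

*Proof.* The $l$th moment of $\mu_n$ is $\langle n|(E-e^{-i\mathbf k\cdot\mathbf x}H_ee^{i\mathbf k\cdot\mathbf x})^l|n\rangle$. On the classical orbit, $E-H_e=(1-a)V$, so (P2) gives convergence of the moments. These determine the law of $Y$, which is bounded. ∎

Every sequence with $E\to\infty$ has a subsequence of this type.

The amplitudes $c_m$ factorize over the axes. For one axis, with integer $n$ and $m$, the ground-state Hamiltonian in terms of excited-state ladder operators is

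$$\omega\Big[\xi_+\big(b^\dagger b+\tfrac12\big)+\tfrac12\xi_-\big(b^2+b^{\dagger2}\big)\Big],\qquad \xi_\pm=\frac{1\pm a}{2s}.$$

Note that $\xi_++\xi_-=1/s$ and $\xi_+-\xi_-=s$. Conjugation by $e^{ikx}$ adds terms of degree at most one. The eigenvalue equation for $e^{ikx}|n\rangle$ therefore reads

$$(n-\xi_+m)\,c_m-\tfrac12\xi_-m\,(c_{m+2}+c_{m-2})=O(\sqrt{m+1})\max_{|i|\le2}|c_{m+i}|. \tag{B1}$$

**Lemma 2.** *For one axis, any $\delta>0$ and large $n$, the weight outside the band $(s-\delta)n\le m\le(1/s+\delta)n$ is at most $e^{-cn}$.*

*Proof.* Outside the narrower band defined by $\delta/2$, we have $|n-\xi_+m|\ge\xi_-m+c\max(m,n)$. For large $n$, Eq. (B1) then gives

$$|c_m|\le(1-c')\max_{|i|\le2}|c_{m+i}|$$

with $c'>0$. At distance $d$ from the narrower band, this can be iterated at least $d/2$ times. Since all $|c_i|\le1$, we obtain $|c_m|\le(1-c')^{d/2}$. Summing over $d\ge\delta n/2$ proves the claim. ∎

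The next lemma shows that the weight cannot pile up at the spectral edge. Put $u=(y-y_0)/B$, $J_0=\{-1\le u<1\}$ and $J_1=\{1\le u\le9\}$.

**Lemma 3.** *For fixed $B\ge2\bar\omega$ and large $E$,*

$$\mu_n(J_0)\le31\,\mu_n(J_1)+2e^{-cE}.$$

*Proof.* Take the axis with the largest quantum number, $n\ge cE$, and fix the excited-state quantum numbers of the other two. Choose an integer $\ell$ with $2\le2\ell s\omega/B\le4$. If $m$ lies in $J_0$, then $m-2\ell$ and $m-4\ell$ lie in $J_1$, and all intermediate indices lie in $J_0\cup J_1$.

Suppose $m$ also lies in the band of Lemma 2, with $\delta<s/2$. Then $(n-\xi_+m)/(\xi_-m)$ is within $O(\delta)$ of $\cos\beta$ for some real $\beta$. Let $c_*=\max_{m-4\ell\le i\le m}|c_i|$. For $m-4\ell+2\le i\le m-2$ and large $n$, Eq. (B1) gives

$$|c_{i+2}+c_{i-2}-2\cos\beta\;c_i|\le C(\delta+n^{-1/2})\,c_*.$$

Define $g_l=c_{m-2\ell+2l}+c_{m-2\ell-2l}$. Up to errors of the same order, $g_1=\cos\beta\,g_0$ and $g_{l+1}+g_{l-1}=2\cos\beta\,g_l$. The Green's function of this recurrence, $\sin l\beta/\sin\beta$, is at most $l$ in modulus. Hence

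$$|c_m+c_{m-4\ell}-2\cos(\ell\beta)\,c_{m-2\ell}|\le\eta\,c_*,\qquad \eta=C\ell^2(\delta+n^{-1/2}).$$

It follows that

$$|c_m|^2\le12|c_{m-2\ell}|^2+3|c_{m-4\ell}|^2+3\eta^2\sum_{i=m-4\ell}^m|c_i|^2.$$

Sum over these $m$, average over the other axes, and use Lemma 2 for the remaining $m$:

$$\mu_n(J_0)\le15\mu_n(J_1)+3\eta^2(4\ell+1)\big[\mu_n(J_0)+\mu_n(J_1)\big]+e^{-cE}.$$

Choosing $\delta$ small and then $n$ large makes $3\eta^2(4\ell+1)\le1/2$, which proves the claim. ∎

## C. Energy removed per photon

### 1. Static trap

Apply Lemma 2 to each axis with $\omega_jn_j\ge\delta E$, and use $m_j\ge0$ on the others. This gives $\varepsilon_m\ge(a-C\delta)E$ outside a set of weight $O(e^{-cE})$. That set remains negligible after multiplication by $|f|^2/\gamma_n\le E^b$. Since $\delta$ is arbitrary, $\liminf\langle H_e\rangle/E\ge a$, and Eq. (5) gives Eq. (7).

For a fixed band, $\langle y\rangle$ is bounded, so $\overline{E'}/E\to\Lambda$. This proves Theorem 1.

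### 2. Excitation probability

Now take the pulse (8). The variable $Y$ of Lemma 1 is positive almost surely. For small $\delta$,

$$\Pr(Y\le\delta)\ge\prod_j\Pr(\cos^2\vartheta_j\le\delta)\ge(2\sqrt\delta/\pi)^3,$$

so $\mathbb E\,Y^{-3}=\infty$. Moreover, $E^3f(y)^2\to B^3(y/E)^{-3}$ uniformly for $y/E$ in compact subsets of $(0,\infty)$. Lemma 1 therefore implies $E^3\gamma_n\to\infty$.

The packet $\phi_n$ is supported on $0<y\le E$, and $f^2=O(E^{-3})$ for $y\ge\delta E$. Thus $\langle y\rangle/E\le\delta+O\big(1/(E^3\gamma_n)\big)$ for every $\delta>0$, and

$$\langle y\rangle=o(E),\qquad \langle H_e\rangle=E-o(E). \tag{C1}$$

### 3. Localization at the trap center

Let $\tilde H=e^{i\mathbf k\cdot\mathbf x}H_ge^{-i\mathbf k\cdot\mathbf x}$ and $f_m=f(E-\varepsilon_m)$. The vector $(c_m)$ is an eigenvector of $\tilde H$ with eigenvalue $E$. Writing $2f_mf_{m'}=f_m^2+f_{m'}^2-(f_m-f_{m'})^2$ gives the discrete IMS localization identity [16],

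$$\langle\phi_n|\tilde H-E|\phi_n\rangle=-\frac12\sum_{m\ne m'}(f_m-f_{m'})^2\,c_m^*\tilde H_{mm'}c_{m'}. \tag{C2}$$

Off-diagonal elements of $\tilde H$ change one quantum number by at most two, and hence change $u$ by at most $2\bar\omega/B\le1$. Their absolute row sums are at most $C\varepsilon_m$. Every contributing row has $\varepsilon_m\le E+B$. Using $2|c_mc_{m'}|\le|c_m|^2+|c_{m'}|^2$, we find for $E\ge B$

$$|\langle\phi_n|\tilde H-E|\phi_n\rangle|\le CE\Big(\frac{\bar\omega}B\Big)^2\int L(u)^2d\mu_n,$$

where $L(u)$ is the Lipschitz constant of $F$ on $[u-1,u+1]$.

For $u>0$ we have $|F'(u)|\le\frac32(1+u)^{-5/2}$. Consequently, $L=0$ for $u<-1$, $L\le\frac32$ on $J_0$, and $L\le9F$ for $u\ge1$. Also $\mu_n(J_1)\le\gamma_n/F(9)^2$. Lemma 3 and $E^3\gamma_n\to\infty$ then give $\int L^2d\mu_n\le C\gamma_n$ for large $E$, with $C$ independent of $B$.

By (P1),

$$(1-a)\langle V\rangle=\langle H_g-H_e\rangle=\langle\tilde H-E\rangle+\langle y\rangle+O(\sqrt E). \tag{C3}$$

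Combining these estimates with Eq. (C1), we obtain

$$\limsup\langle V\rangle/E\le C(\bar\omega/B)^2. \tag{C4}$$

### 4. Moments of the final energy

Equation (5) can be written as

$$\overline{E'}=\lambda\langle H_e\rangle+\Lambda a(w_{-1}-w_1)\langle V\rangle+E_{\rm rec}.$$

The second term is nonnegative, so Eqs. (C1) and (C4) give Eq. (9).

For higher moments, put $X=S^\dagger H_eS=e^{-2r}H_e+2a\sinh(2r)V$ and expand $X^q$. The term without $V$ has expectation at most $e^{-2qr}E^q$. In every other term, commute one factor $x_j$ of $V$ to the left. The commutators contribute $O(E^{q-1})$ by (P1). The Cauchy-Schwarz inequality bounds the rest by $C\langle V\rangle^{1/2}E^{q-1/2}$. Uniformly for $0\le r\le\kappa T$,

$$\langle X^q\rangle\le E^q\Big[e^{-2qr}+C\sqrt{\langle V\rangle/E}+C/E\Big].$$

Classically $H_g\le H_e/a$. By (P2), emission from $|m\rangle$ therefore gives a $q$th energy moment of at most $(\varepsilon_m/a)^q+C\varepsilon_m^{q-1/2}$. Averaging over $m$ and $r$ and using Eq. (C4) yields Eq. (10). This proves Theorem 2.

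## D. Ground-state capture and loss

### 1. Dark and bright states

For $n=0$, every transition has $y\le E_0-\varepsilon_0=y_0$, so $\gamma_0=0$.

For $n\ne0$, consider one axis. Multiply the wavefunction of $|n_j\rangle$ by the lowest excited-state wavefunction. The Fourier transform of this product is a Gaussian times a polynomial of degree $n_j$. If $c_0,\dots,c_{n_j}$ all vanished, that polynomial would have a zero of order $n_j+1$, which is impossible.

Thus some $m$ with all $m_j\le n_j$ has $c_m\ne0$. For this $m$,

$$y-y_0\ge(1-s)\sum_j\omega_jn_j>0,$$

and so $\gamma_n>0$.

Likewise, $\langle0|e^{-i\mathbf k'\cdot\mathbf x}|m\rangle$ is a Gaussian times a product of nonzero polynomials in the $k'_j$. It vanishes on at most finitely many circles of emission directions. Hence $Q(n\to0)>0$ for every $n\ne0$.

### 2. Photon and cycle counts

We use the standard drift criterion [17]: if a nonnegative function decreases on average by at least one per step until absorption, its initial value bounds the mean number of steps.

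By Eq. (9), for large $B$ we have $\overline{E'}\le\lambda'E$ outside a finite set $\mathcal F$. Define

$$\Psi(n)=\frac{\ln(E_n/E_0)}{\ln(1/\lambda')}+D\,\mathbf 1_{n\ne0}.$$

Outside $\mathcal F$, Jensen's inequality gives $Q\Psi-\Psi\le-1$. On $\mathcal F\setminus\{0\}$, the first term has bounded drift and the second has drift $-D\,Q(n\to0)$. The same inequality therefore holds there for large $D$. This proves Eq. (11). Since every $\gamma_n$ with $n\neq0$ is positive, capture is certain.

If $w_q<a^q$ with $q\ge3$, define $\Phi(n)=E_n^q-E_0^q+D\,\mathbf 1_{n\ne0}$. Equation (10), the bound on $\gamma_n$, and the same treatment of a finite set give

$$\gamma_n(Q\Phi-\Phi)\le-c_1E^{q-3}\qquad\text{for all }n\ne0. \tag{D1}$$

For $q=3$, the drift per cycle is at most $-c_1P$. The mean number of cycles is then at most $\Phi(n)/(c_1P)$, which completes the proof of Theorem 3.

### 3. Imaging loss

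After a recoil $\Delta\mathbf k$, the $q$th energy moment is

$$\langle n|\big(H_g+\Delta\mathbf k\cdot\mathbf p/M+\Delta\mathbf k^2/2M\big)^q|n\rangle.$$

Terms linear in $\Delta\mathbf k$ vanish by parity. By (P1), an imaging photon therefore raises $\Phi$ by at most $C_1E^{q-1}$ on average.

Take $R\le c_1P/(2C_1U^2)$. By Eq. (D1), the total drift per cycle is at most $-c_1PE_0^{q-3}/2$ for $n\ne0$ and $E\le U$. At $n=0$ it is at most $CR$. Stop the process at loss or after $N$ cycles, and let $N_{\rm out}$ count the cycles spent outside the ground state. Summing the drifts gives

$$\mathbb E\,\Phi_{\rm final}+cP\,\mathbb E\,N_{\rm out}\le CRN.$$

On loss, $\Phi\ge U^q/2$. Both statements of Theorem 4 follow.

## E. Cooling power

As $\Theta\to\infty$, the thermal mode energies divided by $\Theta$ become independent exponential variables. Lemma 1 then gives

$$(E,\,y)/\Theta\ \to\ \big(v+v',\ (1-a)v\big)$$

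in distribution. Here $v$ and $v'$ are independent Gamma variables of shape $3/2$, representing the potential and kinetic energies. Second moments stay bounded, so expectations of continuous functions of linear growth also converge.

In a static trap, $\Theta\Pi$ is the thermal average of $\int|f|^2[E-\Lambda(E-y)-E_{\rm rec}]\,d\mu_n$. Allow $f$ to depend on $n$, as in Theorem 1. The best spectrum then equals one where the bracket is positive and zero elsewhere. The limiting value is $\frac12(1-a)\,\mathbb E(v-v'/a)_+$.

For the modulated trap, take $\kappa<0$ and $|\kappa|/\Gamma\to\infty$, with $e^{2\kappa T}=1/(1+a)$. Equation (5) becomes

$$\overline{E'}=\frac{(1+a)^2}{2a}\langle K\rangle+\frac12\langle V\rangle+E_{\rm rec}.$$

Let $f$ be a real Lipschitz function of $(E,y)/\Theta$. Equations (C2) and (C3), without normalization, give

$$(1-a)\langle\phi_n|V|\phi_n\rangle=\int yf^2d\mu_n+O\big(\sqrt E+E/\Theta^2\big).$$

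Also $\langle\phi_n|H_e|\phi_n\rangle=\int(E-y)f^2d\mu_n$ exactly. Therefore

$$\Pi\to\tfrac12\,\mathbb E\big\{f^2\,[v-(a+1/a)v']\big\}.$$

Approximating the indicator of a positive bracket gives $\frac12\mathbb E[v-(a+1/a)v']_+$.

It remains to evaluate $G(z)=\mathbb E(v-zv')_+$. Write $v/(v+v')=(1+\cos\vartheta)/2$. The angle has density $(2/\pi)\sin^2\vartheta$ on $[0,\pi]$ and is independent of $v+v'$, whose mean is 3. Hence

$$G(z)=\frac{3(1+z)}{\pi}\int_0^\beta(\cos\vartheta-\cos\beta)\sin^2\vartheta\,d\vartheta,$$

which is the expression in Theorem 5.

Both values in Eq. (12) allow the spectrum to be matched to the atom's energy. If one spectrum must serve the whole thermal ensemble, $f$ depends only on $v$, and $v'$ is replaced by its mean $3/2$. The two values then become

$$\tfrac12(1-a)\,g\Big(\frac{3}{2a}\Big)\qquad\text{and}\qquad\tfrac12\,g\Big(\frac32\Big(a+\frac1a\Big)\Big),$$

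where

$$g(z)=\mathbb E(v-z)_+=\Big(\frac32-z\Big)\operatorname{erfc}\sqrt z+3\sqrt{z/\pi}\,e^{-z}.$$

For $a=0.7$ they are 0.040 and 0.052, so without knowledge of the energy this choice of squeeze gains a factor of 1.3. As $a\to1$, the static value again vanishes, while the phase-locked value tends to 0.062.
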